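\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gsf}{\mathsf{G}}
\DeclareMathOperator{\Aut}{Aut}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title[A short proof of rigidity for maps between balls]{A short proof of rigidity for proper holomorphic maps between balls with non-compact symmetry group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gevorgyan, Wang, and Zimmer showed that a proper holomorphic map between unit balls is equivalent to the linear embedding if it is $\Cc^2$ up to the boundary and its symmetry group is non-compact. We deduce this from the Schwarz lemma and the sub-mean value inequality, assuming only $\Cc^1$ regularity.
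\end{abstract}

\maketitle

\section{Introduction}

This note gives a short and elementary proof of a rigidity theorem of Gevorgyan--Wang--Zimmer~\cite{GWZ} for proper holomorphic maps between balls.

Write $\Bb^m$ for the Euclidean unit ball of $\Cb^m$ and $\Aut(\Bb^m)$ for its group of biholomorphisms, with the topology of locally uniform convergence. The \emph{symmetry group} of a holomorphic map $f : \Bb^m \to \Bb^M$, introduced by D'Angelo--Xiao~\cite{DX}, is the closed subgroup
$$
\Gsf_f := \left\{ (\phi,\psi) \in \Aut(\Bb^m) \times \Aut(\Bb^M) : f \circ \phi = \psi \circ f \right\}.
$$

\begin{example}\label{ex:linear}
For the linear embedding $f(z) = (z,0)$, every $\phi \in \Aut(\Bb^m)$ is the first entry of an element of $\Gsf_f$. In particular, $\Gsf_f$ is not compact.
\end{example}

D'Angelo--Xiao~\cite[Corollary 3.2]{DX} showed that, up to automorphisms, no other rational proper map has a non-compact symmetry group. Gevorgyan--Wang--Zimmer~\cite[Theorem 1.2]{GWZ} replaced rationality by $\Cc^2$ regularity up to the boundary. Their theorem is contained in the following statement.

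\begin{theorem}\label{thm:main}
Let $f : \Bb^m \to \Bb^M$ be a proper holomorphic map with a $\Cc^1$ extension to $\overline{\Bb^m}$. If $\Gsf_f$ is non-compact, then there is $\varphi \in \Aut(\Bb^M)$ with
$$
\varphi \circ f(z) = (z,0) \quad \text{for all } z \in \Bb^m.
$$
\end{theorem}

More recently, Huang--Park--Skenderi--Srimurthy--Wen--Zimmer~\cite[Theorem 1.3]{HPSSWZ} treated maps that are H\"older continuous with exponent greater than $1/2$, for $2 \leq m < M$. They make the stronger assumption that $\Gsf_f$ has Zariski dense projection to $\Aut(\Bb^m)$. With one more estimate, our argument shows that non-compactness suffices here too.

\begin{theorem}\label{thm:holder}
If $m \geq 2$, then Theorem~\ref{thm:main} remains true when the extension is only assumed to be $\alpha$-H\"older for some $\alpha \in (1/2,1]$.
\end{theorem}

That estimate is in Section~\ref{sec:holder} and plays no role in the proof of Theorem~\ref{thm:main}.

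The proof in~\cite{GWZ} controls the images of radii with the Morse Lemma for the Kobayashi distance, rescales $f$ by automorphisms, and identifies the limit from its second order Taylor expansion in the parabolic model. We replace all of these steps by the study of one real-valued function,
$$
u_f(z) := \frac{1-\norm{f(z)}^2}{1-\norm{z}^2}.
$$
When $f(0)=0$, the Schwarz lemma gives $u_f \geq 1$. A symmetry of $f$ multiplies $u_f$ by the squared modulus of a holomorphic function. Letting the symmetry diverge, we find that $1/u_f$ has average at least $1$. Hence $u_f \equiv 1$, and $f$ is linear.

The ingredients have precedents. The closest is the proof of the rational case~\cite[Theorem 3.2 and Corollary 3.2]{DX}. It combines the Schwarz lemma with the transformation law of the form $\norm{p}^2-\abs{q}^2$ attached to $f=p/q$, and then concludes using the degree of $f$ and the non-vanishing of $q$ on the sphere. Lebl~\cite{Lebl} builds an exhaustion function from the same form. The function $u_f$ is a version of the classical Julia quotient, and Yuan--Zhang~\cite{YZ} use $\log u_f$ to compare Bergman metrics at the boundary. Carrying boundary information to the interior along a divergent sequence of automorphisms is the idea of Wong~\cite{Wong} and Rosay~\cite{Rosay}, which also underlies~\cite{GWZ}. What we add is the averaging argument of Lemma~\ref{lem:average}, which needs neither a degree nor a rescaled limit of $f$.

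\section{Reminders}\label{sec:reminders}

We use the following standard facts from~\cite[Section 2.2]{Rudin}. The group $\Aut(\Bb^m)$ acts transitively on $\Bb^m$, its elements extend smoothly to $\overline{\Bb^m}$, and the set $\{ \phi : \norm{\phi(0)} \leq r\}$ is compact for each $r<1$. If $\phi \in \Aut(\Bb^m)$ and $a = \phi^{-1}(0)$, then
$$
1-\ip{\phi(z),\phi(w)} = \frac{(1-\norm{a}^2)(1-\ip{z,w})}{(1-\ip{z,a})(1-\ip{a,w})}
$$
for $z,w \in \Bb^m$, see~\cite[Theorem 2.2.5]{Rudin}. Taking $w=z$ gives
\begin{equation}\label{eqn:factor}
1-\norm{\phi(z)}^2 = \abs{j_\phi(z)}^2 (1-\norm{z}^2), \quad \text{where} \quad j_\phi(z) := \frac{\sqrt{1-\norm{a}^2}}{1-\ip{z,a}}.
\end{equation}
In particular, $\norm{\phi(0)} = \norm{a}$. Taking $w=0$ then gives
\begin{equation}\label{eqn:collapse}
\norm{\phi(z)-\phi(0)}^2 \leq 2 \abs{1-\ip{\phi(z),\phi(0)}} \leq 2\,\frac{1-\norm{\phi(0)}^2}{1-\norm{z}}.
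\end{equation}

We also use the Schwarz lemma: a holomorphic map $f : \Bb^m \to \Bb^M$ with $f(0)=0$ satisfies $\norm{f(z)} \leq \norm{z}$. This follows from the one variable case applied to $\lambda \mapsto \ip{f(\lambda \zeta),\eta}$, for unit vectors $\zeta$ and $\eta$.

\section{The function $u_f$ at the boundary}

The regularity of $f$ is used only through the next observation.

\begin{proposition}\label{prop:continuous}
If $f : \Bb^m \to \Bb^M$ is a proper holomorphic map with a $\Cc^1$ extension to $\overline{\Bb^m}$, then $u_f$ extends continuously to $\overline{\Bb^m}$.
\end{proposition}

\begin{proof}
The function $F := \norm{f}^2$ is $\Cc^1$ on $\overline{\Bb^m}$, and it equals $1$ on $\partial \Bb^m$ because $f$ is proper. For $0 < \norm{z} < 1$, put $\zeta := z/\norm{z}$ and integrate $dF$ along the segment from $z$ to $\zeta$. This gives
$$
u_f(z) = \frac{F(\zeta)-F(z)}{1-\norm{z}^2} = \frac{1}{1+\norm{z}} \int_0^1 dF_{(1-t)z+t\zeta}(\zeta)\, dt.
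$$
The last expression is a continuous function of $z \in \overline{\Bb^m} \smallsetminus \{0\}$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $f$ be as in the theorem. Composing $f$ with an automorphism of $\Bb^M$ preserves its regularity and replaces $\Gsf_f$ by a conjugate, so we may assume that $f(0)=0$. Write $u := u_f$. By Proposition~\ref{prop:continuous} and the Schwarz lemma,
$$
u \text{ is continuous on } \overline{\Bb^m}, \qquad u \geq 1, \qquad u(0)=1.
$$

\begin{lemma}\label{lem:escape}
There are $(\phi_n,\psi_n) \in \Gsf_f$ and $x \in \partial \Bb^m$ such that $\phi_n(z) \to x$ for every $z \in \Bb^m$.
\end{lemma}

\begin{proof}
Every $(\phi,\psi) \in \Gsf_f$ satisfies $\norm{\psi(0)} = \norm{f(\phi(0))} \leq \norm{\phi(0)}$. So if $\norm{\phi(0)}$ were bounded away from $1$ on $\Gsf_f$, this closed group would be compact. We can therefore choose $(\phi_n,\psi_n) \in \Gsf_f$ with $\phi_n(0) \to x \in \partial \Bb^m$. Now apply~\eqref{eqn:collapse}.
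\end{proof}

\begin{lemma}\label{lem:average}
$u \equiv 1$.
\end{lemma}

\begin{proof}
Since $f \circ \phi_n = \psi_n \circ f$, Equation~\eqref{eqn:factor}, applied in both balls, gives
$$
\frac{u(\phi_n(z))}{u(z)} = \frac{1-\norm{\psi_n(f(z))}^2}{1-\norm{f(z)}^2} \cdot \frac{1-\norm{z}^2}{1-\norm{\phi_n(z)}^2} = \abs{\frac{j_{\psi_n}(f(z))}{j_{\phi_n}(z)}}^2.
$$
The left side is at most $\max u$. The right side is the squared modulus of a holomorphic function, so its value at $0$ is at most its average over $\Bb^m$. Writing $\nu$ for Lebesgue measure normalized by $\nu(\Bb^m)=1$, we obtain
$$
u(\phi_n(0)) \leq \int_{\Bb^m} \frac{u(\phi_n(z))}{u(z)}\, d\nu(z).
$$
Let $n \to \infty$. By Lemma~\ref{lem:escape} and bounded convergence,
$$
u(x) \leq u(x) \int_{\Bb^m} \frac{d\nu}{u}.
$$
Thus the continuous function $1/u \leq 1$ has average at least $1$, and so $u \equiv 1$.
\end{proof}

Lemma~\ref{lem:average} says that $\norm{f(z)}^2 = \norm{z}^2$. Applying the Laplacian twice to this identity gives
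$$
\sum_{k,\ell=1}^m \norm{\frac{\partial^2 f}{\partial z_k \partial z_\ell}}^2 = 0.
$$
Since $f(0)=0$, the map $f$ is linear. It preserves norms, so a unitary transformation of $\Cb^M$ carries it to $z \mapsto (z,0)$. This proves Theorem~\ref{thm:main}. \qed

\section{The proof of Theorem~\ref{thm:holder}}\label{sec:holder}

Composition with an automorphism of $\Bb^M$ preserves H\"older continuity. So Section~\ref{sec:proof} proves Theorem~\ref{thm:holder} as well, once Proposition~\ref{prop:continuous} is replaced by the statement below. It is an instance of Stein's principle that H\"older holomorphic functions are twice as regular in complex tangential directions (see~\cite{Stein} and~\cite[Section 6.4]{Rudin}), and we prove it directly.

\begin{proposition}
Let $m \geq 2$ and $\alpha \in (1/2,1]$. If $f : \Bb^m \to \Bb^M$ is a proper holomorphic map with an $\alpha$-H\"older extension to $\overline{\Bb^m}$, then $u_f$ extends continuously to $\overline{\Bb^m}$.
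\end{proposition}

\begin{proof}
The Cauchy estimate for $f-f(z)$ on the ball of radius $1-\norm{z}$ about $z$ gives a constant $C$ with
\begin{equation}\label{eqn:cauchy}
\norm{f'(z)} \leq C (1-\norm{z}^2)^{\alpha-1} \quad \text{for all } z \in \Bb^m.
\end{equation}
Given $\zeta \in \partial \Bb^m$, use $m \geq 2$ to choose a unit vector $v$ with $\ip{v,\zeta}=0$. For $0 \leq t < 1$, expand
$$
f(t\zeta + \lambda v) = \sum_{k \geq 0} c_k(t) \lambda^k, \qquad \abs{\lambda}^2 < 1-t^2.
$$
The boundary of this disc lies in $\partial \Bb^m$, where $\norm{f}=1$. So Parseval's identity gives
\begin{equation}\label{eqn:parseval}
\sum_{k \geq 0} \norm{c_k(t)}^2 (1-t^2)^k = 1.
\end{equation}
Let $c(t) := (c_k(t))_{k \geq 1}$. Since $c_0(t) = f(t\zeta)$, Equation~\eqref{eqn:parseval} says that
$$
\sqrt{u_f(t\zeta)} = N_t(c(t)), \quad \text{where} \quad N_t(b) := \Big( \sum_{k \geq 1} \norm{b_k}^2 (1-t^2)^{k-1} \Big)^{1/2}.
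$$

Fix $1/2 \leq s < t < 1$. For $y \in [s,t)$, put $d := (t^2-y^2)/2$ and $R := \sqrt{1-t^2+d}$. On the circle $\abs{\lambda}=R$ we have $1-\norm{y\zeta+\lambda v}^2 = d$. Apply Parseval's identity on this circle to $f'(y\zeta+\lambda v)\zeta = \sum_k c_k'(y)\lambda^k$. Using~\eqref{eqn:cauchy} and $R^2 \geq \max\{1-t^2, d\}$, we get
$$
N_t(c'(y))^2 \leq R^{-2} \sum_{k \geq 1} \norm{c_k'(y)}^2 R^{2k} \leq C^2 d^{2\alpha-3}.
$$
Since $d \geq (t-y)/2$ and $\alpha > 1/2$, Minkowski's integral inequality yields
$$
N_t\big(c(t)-c(s)\big) \leq C\int_s^t \Big(\frac{t-y}{2}\Big)^{\alpha-3/2} dy \leq C' (1-s)^{\alpha-1/2},
$$
where $C'$ depends only on $C$ and $\alpha$. On the other hand,~\eqref{eqn:parseval} at $s$ gives
$$
\sum_{k \geq 2} \norm{c_k(s)}^2 (1-t^2)^{k-1} \leq \sup_{k \geq 2} \frac{(1-t^2)^{k-1}}{(1-s^2)^k} = \frac{1-t^2}{(1-s^2)^2}.
$$
Combining the last two estimates,
$$
\abs{ \sqrt{u_f(t\zeta)} - \norm{c_1(s)} } \leq C'(1-s)^{\alpha-1/2} + \frac{\sqrt{1-t^2}}{1-s^2}.
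$$
Here $c_1(s)$ does not depend on $t$, and the right side does not depend on $\zeta$. Taking first $s$ and then $t$ close to $1$, we see that the continuous functions $\zeta \mapsto \sqrt{u_f(t\zeta)}$ are uniformly Cauchy on $\partial \Bb^m$ as $t \to 1$. Hence $u_f$ extends continuously to $\overline{\Bb^m}$.
\end{proof}

\end{document}
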